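\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Contractible uniformly PSC 4-manifolds]{Contractible $4$-manifolds with uniformly positive scalar curvature, without Floer homology or periodic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

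\begin{abstract}
We give a simpler proof of a theorem of Chodosh--Maximo--Mukherjee: a compact contractible smooth $4$-manifold whose interior carries a complete metric of uniformly positive scalar curvature is homeomorphic to the $4$-ball, and is diffeomorphic to it if it is a Mazur manifold.

The original proof depends on Heegaard Floer homology and on gauge theory for manifolds with periodic ends. We replace both by one argument of Fintushel--Stern type on a closed orbifold, which turns a counterexample into a compact $1$-manifold with a single boundary point.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound for the scalar curvature $R$ of a complete non-compact manifold restricts its topology at infinity. For $n\geq3$, Euclidean space carries a complete metric with $R\geq 1$, whose end is a round cylinder, and one may ask which other contractible manifolds do. Chang--Weinberger--Yu \cite{CWY} showed that there are no others in dimension three.

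In dimension four, Chodosh--Maximo--Mukherjee \cite[Theorems 1.1 and 1.2]{CMM} treated the interiors of compact manifolds. The purpose of this article is to simplify their proof. Recall that a \emph{Mazur manifold} is a compact contractible smooth $4$-manifold built from exactly one handle of each index $0$, $1$ and $2$.

\begin{theorem}[\cite{CMM}]\label{thm:mazur}
Let $W$ be a Mazur manifold whose interior carries a complete Riemannian metric with $R\geq1$ outside a compact set. Then $W$ is diffeomorphic to $B^4$.
\end{theorem}

This follows from the main result, in which no handle structure is prescribed.

\begin{theorem}[\cite{CMM}]\label{thm:main}
Let $W$ be a compact contractible smooth $4$-manifold whose interior carries a complete Riemannian metric with $R\geq1$ outside a compact set. Then $\partial W$ is diffeomorphic to $S^3$ and $W$ is homeomorphic to $B^4$.
\end{theorem}

(The statements in \cite{CMM} assume $R\geq 1$ everywhere, and it is remarked there that a compact set may be ignored.) See \cite{Sweeney,Chen,AY} for subsequent work on related questions. The results of \cite{CMM} on exotic smooth structures are separate from these two theorems, and we do not consider them.

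The main difficulty comes from the Poincar\'e homology sphere $P$, which has positive scalar curvature (PSC) and bounds a contractible \emph{topological} $4$-manifold \cite{Freedman}. We deal with it by proving the following statement directly. There is no assumption on the orientations of the boundary components.

\begin{theorem}\label{thm:filling}
Let $X$ be a compact simply connected smooth $4$-manifold with $H_2(X;\Z)=0$. If every component of $\partial X$ is diffeomorphic to $P$, then $\partial X$ is empty.
\end{theorem}

\subsection{Outline of techniques}
As in \cite{CMM}, Gromov's $\mu$-bubbles and Perelman's work show that $\partial W$ is a connected sum of copies of $P$ and $-P$. Once the sum is known to be empty, theorems of Freedman and Gabai finish the proof. We keep this outline.

The proof in \cite[Proposition 4.2]{CMM} that the sum is empty draws on two large theories. The Heegaard Floer correction term \cite{OS} shows that $P$ and $-P$ occur equally often. That case is then excluded by Taubes's extension of Donaldson's theorem to manifolds with periodic ends \cite{Taubes}.

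We use neither. After separating the summands by $3$-handles, we fill one copy of $P$ by a quotient of the disk bundle in $T^*S^2$ and cone off all the others. The resulting closed orbifold carries a one-dimensional moduli space of instantons of energy $1/120$, with one endpoint. A bubble would use up all of the energy and leave behind a flat connection, which simple connectivity forbids. So the moduli space is compact, and this is impossible. The cones contribute nothing to the dimension, so neither their number nor their orientations matter.

This argument needs no Floer theory, no analysis on non-compact ends, no gluing theorem for instantons and no orientation of moduli spaces. It does not use Donaldson's theorem. From gauge theory it takes only the foundational facts listed in Appendix \ref{app}: slices, Uhlenbeck's theorem and the index formula. The minimal disk argument of \cite[Proposition 2.2]{CMM} is also unnecessary (see Lemma \ref{lem:dominate}).

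The method is that of Fintushel--Stern \cite{FS85}, and for connected $\partial X$ it is their argument for $\Sigma(2,3,5)$. Controlling further boundary components by the least energy they can absorb is an idea of Furuta \cite{Furuta} and Fintushel--Stern \cite{FS90}; see also \cite{HK}. Daemi \cite[Theorem 3 and Corollary 1]{Daemi} used the flat connection arising in the borderline case to rule out simply connected homology cobordisms, by means of instanton Floer homology (cf.\ also \cite{FS90}). Theorem \ref{thm:filling} itself is equivalent to \cite[Proposition 4.2]{CMM}. Our contribution is to carry out the borderline argument on one closed orbifold, where it is short and covers all cases at once.

\subsection{Organization}
Section \ref{sec:psc} collects what we need about $3$-manifolds, and Section \ref{sec:mu} constructs the $\mu$-bubble. Theorem \ref{thm:filling} is proved in Section \ref{sec:inst}, and Theorems \ref{thm:mazur} and \ref{thm:main} in Section \ref{sec:class}. Appendix \ref{app} fixes the notation for instantons and states the standard facts that we quote.

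\section{Overview of PSC $3$-manifolds}\label{sec:psc}

Let $I\subset SO(3)$ be the rotation group of the icosahedron, of order $60$, and let $I^*\subset SU(2)$ be its preimage, of order $120$. Then $P=SO(3)/I=S^3/I^*$. We use two classification results.
\begin{itemize}
\item A closed connected oriented $3$-manifold is a connected sum of spherical space forms, copies of $S^2\times S^1$, and aspherical manifolds. If it admits PSC, there are no aspherical summands \cite{Perelman} (see also \cite{GL}).
\item The only spherical space forms with $H_1=0$ are $S^3$ and $P$ (see \cite[Theorem 2]{Kervaire} and \cite[\S4]{Scott}).
\end{itemize}
The next lemma follows by a standard argument (cf.\ \cite{KN}).

\begin{lemma}\label{lem:dominate}
Let $Y$ be an integral homology $3$-sphere that receives a map of non-zero degree from a closed oriented PSC $3$-manifold $\Sigma$. Then $Y$ is $S^3$ or a connected sum of copies of $\pm P$.
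\end{lemma}

\begin{proof}
Passing to a component, we may assume that $\Sigma$ is connected. Suppose that $Y$ has an aspherical summand $K$. Collapsing the other summands gives a map $f:\Sigma\to K$ of non-zero degree. The group $\pi_1(\Sigma)$ is a free product of finite groups and a free group $F$, while $\pi_1(K)$ is torsion-free. Hence $f_*$ factors through $F$. As $K$ is aspherical, $f$ factors up to homotopy through a graph, so its degree is zero. This is a contradiction. Every summand of $Y$ has $H_1=0$, so the only remaining possibilities are $S^3$ and $\pm P$.
\end{proof}

\section{Enclosing domains via $\mu$-bubbles}\label{sec:mu}

This section proves a result of Gromov \cite[\S3.7]{Gromov} by the usual method, which goes back to Schoen--Yau \cite{SY}; cf.\ \cite{Zhu,CL,CMM}.

\begin{proposition}\label{prop:mu}
Let $(M^4,g)$ be complete, connected and non-compact, with $R\geq1$ outside a compact set. Then each compact subset of $M$ lies in the interior of a compact smooth domain whose boundary admits PSC.
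\end{proposition}

\begin{proof}
By smoothing half of a distance function, choose a smooth proper $\rho:M\to[0,\infty)$ with $|\nabla\rho|\leq1$. Write $M_t=\{\rho<t\}$. Take regular values $a<b$ with $\ell=b-a>2\pi$, such that $M_a$ contains both the given set and $\{R<1\}$. On $\{a<\rho<b\}$ define
\begin{equation}\label{eq:h}
h=\frac{2\pi}{\ell}\cot\frac{\pi(\rho-a)}{\ell},\qquad\text{so that}\qquad R+h^2-2|\nabla h|\geq1-\frac{4\pi^2}{\ell^2}>0 .
\end{equation}
Let $V$ be a smooth vector field with $|V|\leq1$ that equals $\nabla\rho/|\nabla\rho|$ near the levels $a$ and $b$. For small $\varepsilon>0$ this equality holds on $\{a<\rho\leq a+2\varepsilon\}$ and on $\{b-2\varepsilon\leq\rho<b\}$, with $h>\Div V$ on the first set and $h<\Div V$ on the second.

By compactness and lower semicontinuity in $BV$, the functional
\[
\cA(\Omega)=|\partial^*\Omega|-\int_{\Omega\setminus M_{a+\varepsilon}}h
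\]
has a minimizer $\Omega$ among sets of finite perimeter with $M_{a+\varepsilon}\subset\Omega\subset M_{b-\varepsilon}$. The divergence theorem gives
\begin{align*}
\cA(\Omega\cup M_{a+2\varepsilon})-\cA(\Omega)&\leq\int_{M_{a+2\varepsilon}\setminus\Omega}(\Div V-h),\\
\cA(\Omega\cap M_{b-2\varepsilon})-\cA(\Omega)&\leq\int_{\Omega\setminus M_{b-2\varepsilon}}(h-\Div V).
\end{align*}
Both integrands are negative, so $M_{a+2\varepsilon}\subset\Omega\subset M_{b-2\varepsilon}$ up to null sets. Thus $\Sigma=\partial\Omega$ avoids the constraints. It is therefore smooth, by the interior regularity of such minimizers in ambient dimension at most seven (see \cite[Part III]{Maggi} and \cite[\S2]{Zhu}).

Let $\nu$ be the outer normal of $\Sigma$. The first variation gives $H=h$. The second variation and the Gauss equation then give, for all $\varphi\in C^\infty(\Sigma)$,
\begin{align*}
\int_\Sigma|\nabla\varphi|^2&\geq\int_\Sigma\big(|\mathrm{II}|^2+\operatorname{Ric}(\nu,\nu)+\partial_\nu h\big)\varphi^2\\
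&=\frac12\int_\Sigma\big(R-R_\Sigma+|\mathrm{II}|^2+h^2+2\partial_\nu h\big)\varphi^2 .
\end{align*}
By \eqref{eq:h}, the operator $-2\Delta+R_\Sigma$ is positive, and hence so is $-8\Delta+R_\Sigma$. On each component, let $u>0$ be a first eigenfunction of the latter. The metric $u^4g|_\Sigma$ has scalar curvature $u^{-5}(-8\Delta u+R_\Sigma u)>0$.
\end{proof}

\section{An obstruction via orbifold instantons}\label{sec:inst}

Throughout this section we suppose that $X$ is as in Theorem \ref{thm:filling} and that $\partial X\neq\emptyset$.

\subsection{Constructing the orbifold}
Let $N$ be the unit disk bundle of $T^*S^2=T^*\C P^1$, with its complex orientation. Its zero section has self-intersection $-2$. The group $SO(3)$ acts simply transitively on the covectors of any fixed positive length, so $C=N/I$ is an orbifold with boundary $P$.

The orbifold $C$ has three singular points, coming from the edges, faces and vertices of the icosahedron. Their isotropy groups are cyclic of orders $q=2,3,5$. Write covectors near such a point as $w\,dz$. Then the $q$-th roots of unity act by
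\begin{equation}\label{eq:action}
(z,w)\mapsto(\zeta^{-1}z,\zeta w).
\end{equation}

Glue $C$ to one component of $\partial X$, and glue a cone $B^4/I^*$ to each of the others. We obtain a closed orbifold $Z$ with isolated singularities. The orientation of $C$ extends over $Z$, because the pieces are orientable and each cap has connected boundary. Fix any Riemannian metric on $Z$, and let $Z^\circ$ be the complement of the singular points.

The pullback of the line bundle $T^*S^2$ to $N$ descends to a Hermitian orbifold line bundle over $C$. In the chart \eqref{eq:action}, $\zeta$ acts on its central fiber as multiplication by $\zeta$. The tautological section trivializes this bundle near $\partial C$. Extend it by the trivial bundle, with trivial action at the tips of the cones, to a line bundle $L\to Z$. We will work with the $SO(3)$-bundle
\[
E=\R\oplus L .
\]

\begin{lemma}\label{lem:top}
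The following hold.
\begin{enumerate}[\upshape(i)]
\item $Z^\circ$ is simply connected.
\item $H^1(Z;\R)=0$, $H^2(Z;\R)\cong\R$ and $c_1(L)^2=-\frac1{30}$. In particular, $b^+(Z)=0$.
\item $E|_{Z^\circ}$ admits no flat connection.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The image of the zero section has codimension two in $Z^\circ$. Its complement is $X$ with open collars attached, which is simply connected.

(ii) The cohomology groups follow from Mayer--Vietoris, since $P$ is a homology sphere and $C$ deformation retracts to $S^2/I\approx S^2$. The class $c_1(L)$ is represented by a form supported in the interior of $C$, whose lift to $N$ is Poincar\'e dual to the zero section. Hence $c_1(L)^2=-2/60$.

(iii) The link of the singular point of order two is $\R P^3$. There $L=\lambda\oplus\lambda$, where $\lambda$ is the non-trivial real line bundle, so $w_2(E)=w_1(\lambda)^2\neq0$. But by (i), a flat bundle over $Z^\circ$ is trivial.
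\end{proof}

\subsection{The moduli space}
Let $\cM$ be the space of anti-self-dual (ASD) connections on $E$ modulo gauge. Each of them has total energy
\begin{equation}\label{eq:energy}
-\tfrac14p_1(E)=-\tfrac14c_1(L)^2=\tfrac1{120}.
\end{equation}

\begin{lemma}\label{lem:compact}
$\cM$ is compact.
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many charts $B^4/\Gamma$, with each singular point lying in only one of them. Given a sequence $A_n$ of ASD connections, apply Theorem \ref{thm:uhl} on each of the balls $B^4$.

Suppose that energy concentrates over a point $p\in Z$ with isotropy group $\Gamma_p$. In the limit, every neighborhood of $p$ carries energy at least $1/|\Gamma_p|\geq1/120$. By \eqref{eq:energy}, this is all of the energy. So $p$ is singular, and the energy tends to zero on compact subsets of $Z^\circ$. Theorem \ref{thm:uhl} on $Z^\circ$ now produces a flat connection on $E|_{Z^\circ}$, contrary to Lemma \ref{lem:top}(iii).

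Thus a subsequence converges smoothly on compact subsets of each ball, after gauge transformations. To make the gauges equivariant, use radial gauge, that is, $A_n$-parallel transport from the center. This gauge is canonical up to an element of $SO(3)$ and depends smoothly on the connection, so a subsequence still converges. The charts overlap only in $Z^\circ$, where the usual patching of gauges \cite[\S4.4.2]{DK} applies. Hence a subsequence converges in $\cM$.
\end{proof}

By Hodge theory, $L$ has a connection with harmonic curvature. It is ASD because $b^+(Z)=0$. Let $A_0$ be its sum with the trivial connection on $\R$. The stabilizer of $A_0$ is the circle $S^1$ that rotates $L$.

\begin{lemma}\label{lem:red}
Every point of $\cM$ other than $[A_0]$ has trivial stabilizer.
\end{lemma}

\begin{proof}
Let $A$ be ASD with non-trivial stabilizer. Its holonomy group on $Z^\circ$ is connected and non-trivial by Lemma \ref{lem:top}, and it has non-trivial centralizer. It is therefore a circle, and $E|_{Z^\circ}$ has a parallel unit section. Parallel sections extend over the singular points, since they are constant in radial gauge. So $A$ preserves a splitting $E=\R\oplus L'$ over $Z$.

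We have $c_1(L')^2=p_1(E)=c_1(L)^2$. After reversing the orientations of both summands if necessary, $c_1(L')=c_1(L)$ in $H^2(Z;\R)\cong\R$. The curvatures of $L'$ and $L$ are harmonic, so they agree. Thus $L'\otimes L^{-1}$ is flat, and by Lemma \ref{lem:top}(i) it has a parallel unit section. This section defines a gauge transformation taking $A_0$ to $A$.
\end{proof}

The operator $D_{A_0}=d_{A_0}^*\oplus d_{A_0}^+$ splits as $D_\R\oplus D_L$, and $D_L$ is complex linear.

\begin{lemma}\label{lem:index}
We have $\ind_\C D_L=1$. Consequently $\ind_\R D_A=1$ for every connection $A$ on $E$.
\end{lemma}

\begin{proof}
We apply the index formula \eqref{eq:kawasaki}. The tips of the cones contribute nothing, since $\chi_L=1$ there. For $\zeta\neq1$, the element $\gamma$ in \eqref{eq:action} lies in $SU(2)$, so it acts trivially on $\Lambda^+$. Its term in \eqref{eq:kawasaki} is
\[
(\zeta-1)\,\frac{4\operatorname{Re}\zeta-4}{|1-\zeta|^4}=\frac{2(1-\zeta)}{|1-\zeta|^2},
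\]
which has real part $1$. The singular point of order $q$ therefore contributes $(q-1)/q$, and
\[
\ind_\C D_L=-1+\frac1{30}+\frac12+\frac23+\frac45=1 .
\]
Finally, $\ind_\R D_\R=-(1-b_1+b^+)=-1$, and the index of $D_A$ does not depend on $A$.
\end{proof}

\subsection{Counting boundary points}
If $\cM$ were cut out transversely, these three lemmas would make it a compact $1$-manifold with the single boundary point $[A_0]$. We arrange transversality by finite-dimensional perturbations, as in \cite{Donaldson,FS85}.

\begin{proof}[Proof of Theorem \ref{thm:filling}]
We use the notation of Theorem \ref{thm:slice}. Let $U$ be a small ball in the slice at $A_0$. By Lemma \ref{lem:red}, $\cM$ lies in the open set $\cB^*\cup U/S^1$, where it is the zero set of the section $F^+$. Over $U/S^1$, a section means a smooth $S^1$-equivariant map on $U$. Call a zero \emph{regular} if the derivative along the slice is onto.

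First we note that small perturbations preserve compactness. Let $s$ be a section that is Fredholm along its compact zero set $\cN$, and let $s_t=s+\sum_{j=1}^m t_j\sigma_j$ for some sections $\sigma_j$. Near a point of $\cN\times\{0\}$, the solutions $(x,t)$ of $s_t(x)=0$ with $x$ in the slice form a closed subset of a finite-dimensional manifold, by the implicit function theorem. So there are an open set $\cO\supset\cN$ and $\delta>0$ such that the solutions in $\overline\cO\times\{|t|\leq\delta\}$ form a compact set. Those with $x\in\partial\cO$ have $t$ bounded away from $0$. For small $t$, the zero set of $s_t$ in $\cO$ is therefore compact and as close to $\cN$ as we wish. We restrict to such an $\cO$ after each of the following two perturbations.

\emph{Step 1: the reducible.} The derivative of $F^+$ at $0\in U$ splits according to $E=\R\oplus L$. On the $\R$-part it is $d^+:\ker d^*\to\Omega^+$, which is an isomorphism because $b_1=b^+=0$. On the $L$-part it is a complex linear operator $T$. As $L$ is not flat, $d^*$ is onto $\Omega^0(L)$, so $\ind_\C T=\ind_\C D_L=1$. Choose a complex linear map $Q$ from $\ker T$ onto a complement of the image of $T$, and extend it by zero on $(\ker T)^\perp$. For a small $\tau>0$ set
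\[
s(a)=F^+(A_0+a)+\tau\,\beta(\|a\|)\,Qa ,
\]
where $\beta$ is a cutoff function of small support that equals $1$ near $0$. Outside $U/S^1$ put $s=F^+$.

The derivative of $s$ at $0$ is onto, and its kernel is $\C$ with the standard action of $S^1$. By the equivariant implicit function theorem, the zeros of $s$ near $[A_0]$ are regular and form a neighborhood of $0$ in $\C/S^1=[0,\infty)$. The points of $U$ with non-trivial stabilizer are those in the $\R$-part, where $s(a)=d^+a$. So all zeros of $s$ other than $[A_0]$ lie in $\cB^*$, and by Lemma \ref{lem:index} the index of $s$ there is $1$.

\emph{Step 2: the other zeros.} The non-regular zeros of $s$ form a compact subset of $\cB^*$. Choose sections $\sigma_1,\dots,\sigma_m$, supported in $\cB^*$ and vanishing near $[A_0]$, that span the cokernel at each of these zeros. Then $(x,t)\mapsto s_t(x)$ is regular at all of its zeros with $t$ small. By Sard's theorem, there is a small $t$ for which every zero of $s_t$ is regular.

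The zero set of this $s_t$ is a compact $1$-manifold whose boundary is the single point $[A_0]$. No such manifold exists, so $\partial X=\emptyset$.
\end{proof}

\section{Classifying contractible $4$-manifolds with uniformly PSC interior}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lefschetz duality, $Y=\partial W$ is an integral homology sphere. Use a collar to identify the end of the interior $M$ with $Y\times(0,\infty)$. Proposition \ref{prop:mu} gives a compact domain, with PSC boundary $\Sigma$, that contains $M\setminus(Y\times(1,\infty))$ in its interior. Since $\Sigma$ is homologous to $Y\times\{1\}$ in the collar, the projection $\Sigma\to Y$ has degree $\pm1$. By Lemma \ref{lem:dominate}, $Y$ is either $S^3$ or a connected sum of $k\geq1$ copies of $\pm P$.

In the second case, attach $3$-handles to $W$ along the $k-1$ connected sum spheres. The resulting manifold is simply connected, has $H_2=0$, and is bounded by $k$ disjoint copies of $P$. This contradicts Theorem \ref{thm:filling}.

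Hence $Y\cong S^3$. The homotopy sphere $W\cup B^4$ is homeomorphic to $S^4$ by Freedman's theorem \cite{Freedman}. A bicollared $3$-sphere in $S^4$ bounds a topological ball on each side \cite{Brown}, so $W$ is homeomorphic to $B^4$.
\end{proof}

The Mazur case follows from Property R, as in \cite{CMM}.

\begin{proof}[Proof of Theorem \ref{thm:mazur}]
Write $W$ as $S^1\times B^3$ with a $2$-handle attached along a knot $J\subset S^1\times S^2$. By Theorem \ref{thm:main}, the belt circle of this handle is a knot in $S^3$ on which some surgery yields $S^1\times S^2$. Gabai \cite{Gabai} proved that only the unknot has such a surgery.

The two knots have the same exterior, so the exterior of $J$ is a solid torus. Its meridian is a meridian of $J$, because $H_1(S^1\times S^2)$ is infinite. Thus a diffeomorphism of $S^1\times S^2$ carries $J$ to $S^1\times\{\mathrm{pt}\}$. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{LP}. So the $2$-handle cancels the $1$-handle, and $W$ is diffeomorphic to $B^4$.
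\end{proof}

\appendix
\section{Overview of instantons on orbifolds}\label{app}

Let $Z$ be a closed connected oriented Riemannian $4$-orbifold with isolated singularities. In a chart $B^4/\Gamma$, an orbifold bundle is a $\Gamma$-equivariant bundle over $B^4$, and sections, connections and gauge transformations are $\Gamma$-invariant. The Sobolev and Rellich theorems and the elliptic estimates hold chart by chart, for any finite $\Gamma$. Consequently Hodge theory \cite{Baily} and the construction of slices are the same as on a closed manifold.

Let $E\to Z$ be an oriented Euclidean bundle of rank three, identified with its adjoint bundle. A connection $A$ is \emph{ASD} if the self-dual part $F^+(A)$ of its curvature vanishes. The associated elliptic operator is
\[
D_A=d_A^*\oplus d_A^+:\Omega^1(E)\to\Omega^0(E)\oplus\Omega^+(E).
\]
Let $\cB$ be the space of $L^2_3$ connections modulo $L^2_4$ gauge transformations with values in $SO(3)$. Let $\cB^*\subset\cB$ consist of the classes with trivial stabilizer.

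\begin{theorem}[Slices; {\cite[\S4.2]{DK}}, and \cite{FS85,KM} for orbifolds]\label{thm:slice}
The space $\cB$ is metrizable. Each $[A]$ has a neighborhood $U/\Stab(A)$, where $U$ is a small ball in $\ker d_A^*$, and the stabilizer of $A+a$ for $a\in U$ is that of $a$ in $\Stab(A)$. An ASD connection $A$ is smooth in a suitable gauge, and then
\[
a\mapsto F^+(A+a)=d_A^+a+(a\wedge a)^+
\]
is a smooth equivariant Fredholm map from $U$ to the self-dual forms of class $L^2_2$. In particular, $\cB^*$ is a Hilbert manifold, and $F^+$ is a section of a Hilbert bundle over it whose index at a zero $[A]$ is $\ind D_A$.
\end{theorem}

The \emph{energy density} $e(A)$ of an ASD connection is $-\frac14$ times its first Pontryagin form. It is a fixed positive multiple of $|F_A|^2\,d\mathrm{vol}$, and the standard instanton on $S^4$ has energy $1$. We need the following local theorem only on manifolds.

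\begin{theorem}[Uhlenbeck \cite{Uhlenbeck}; see {\cite[\S4.4]{DK}}]\label{thm:uhl}
Let $A_n$ be ASD connections of uniformly bounded energy on an $SO(3)$-bundle over an oriented Riemannian $4$-manifold, which need not be compact. After passing to a subsequence, there are finitely many points $x_j$ and positive integers $m_j$ with the following properties. Away from the $x_j$, the $A_n$ converge in $C^\infty_{\mathrm{loc}}$, after gauge transformations, to an ASD connection $A$. Moreover, $e(A_n)\to e(A)+\sum_j m_j\delta_{x_j}$ weakly as Radon measures.
\end{theorem}

Finally, let $L\to Z$ be a Hermitian orbifold line bundle with a connection, and let $D_L=d^*\oplus d^+$ act on $\Omega^1(L)$. At a singular point $p$, let $\chi_L$ be the character of $\Gamma_p$ on the fiber of $L$. Subtracting Kawasaki's index formula \cite{Kawasaki} for the trivial line bundle from the one for $L$ gives
\begin{equation}\label{eq:kawasaki}
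\begin{split}
\ind_\C D_L={}&-(1-b_1+b^+)-c_1(L)^2\\
&+\sum_p\frac1{|\Gamma_p|}\sum_{1\neq\gamma\in\Gamma_p}\big(\chi_L(\gamma)-1\big)\,\frac{\tr(\gamma|\Lambda^1)-1-\tr(\gamma|\Lambda^+)}{\det_\R(1-\gamma|\Lambda^1)} .
\end{split}
\end{equation}

\end{document}
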